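# Principal subvarieties without smoothness: zero schemes and the cohomology of singular regular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrell and Kaveh used Chern classes of equivariant bundles to characterize the invariant subvarieties $Y$ of a smooth regular variety $X$ for which $H^*(X)\to H^*(Y)$ is onto. We show that their condition remains sufficient when $X$ is arbitrarily singular and the bundles are not equivariant, provided one vector field lifts to them. We also give a local necessary and sufficient condition, which holds automatically for quotient, toric and normal crossing singularities. The main tool is a canonical embedding of the coordinate ring of the zero scheme into equivariant cohomology, for every complete regular variety.

## 1. Introduction

### 1.1 Setting

A *variety* is a reduced separated scheme of finite type over $\mathbb C$. Cohomology has complex coefficients. Let $\mathfrak B\subset SL_2$ be the upper triangular group, and put
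$$\lambda(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

Call a $\mathfrak B$-variety $X$ **regular** if it is complete and the zero scheme $X^e$ of the vector field $e$ is finite. We do not assume that $X$ is smooth, normal, irreducible or projective. The $\mathfrak B$-regular varieties of [CK] are the smooth projective ones with a single zero. A closed invariant subvariety $Y\subset X$ is **principal** if $H^*(X)\to H^*(Y)$ is onto.

We also allow larger groups. Fix a connected linear algebraic group $G$, a homomorphism $\mathfrak B\to G$, and an affine subspace $S\subset\mathfrak g$ through the image of $e$, such that:

* $S$ is stable under $t*\xi=t^2\operatorname{Ad}(\lambda(t)^{-1})\xi$;
* the Chern–Weil map $H_G^*(\mathrm{pt})\to\mathbb C[\mathfrak g]^G\to R:=\mathbb C[S]$ is an isomorphism.

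The Chern–Weil map sends $k!\,\mathrm{ch}_k^G(V)$ to $\operatorname{tr}(\xi^k|V)$ for each representation $V$, and these classes span $H_G^*(\mathrm{pt})$.

The case of [CK] is $G=\mathfrak B$, $S=e+\mathbb Ch$. Other cases are reductive groups with Kostant's slice, their parabolic subgroups, and all connected principally paired groups of [HR] with their Kostant sections.

A $G$-variety is regular if it is regular as a $\mathfrak B$-variety. Let $\mathcal Z_X\subset S\times X$ be the zero scheme of the vector field $(\xi,x)\mapsto \xi_X(x)$. Write $\mathbb C[\mathcal Z_X]=\mathcal O(\mathcal Z_X)_{\rm red}$. These rings, and $\mathcal O(X^e)$, are graded by the action $(\xi,x)\mapsto(t*\xi,\lambda(t)^{-1}x)$.

### 1.2 Best previous results

In all of the following, $X$ is **smooth and projective** and $Y\subset X$ is closed and invariant.

* Akyildiz–Carrell [AC], building on Carrell–Lieberman [CL], proved $\mathcal O(X^e)\cong H^*(X)$. Invariant subvarieties were studied in [ACL] and [C].
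* Brion–Carrell [BC] proved $\mathbb C[\mathcal Z_X]\cong H^*_{\mathfrak B}(X)$, and the same for principal $Y$.
* Carrell–Kaveh [CK] proved that $Y$ is principal if and only if $H^*(Y)$ is generated by Chern classes of $\mathfrak B$-equivariant bundles. They determined the image of restriction when $H^{\rm odd}(Y)=0$.
* Hausel–Rychlewicz [HR] extended [BC] to principally paired groups, including subvarieties $Y$ whose cohomology is generated by equivariant Chern classes. Rychlewicz [R] identified $\mathbb C[\mathcal Z_Y]$ with a subring of $H_G^*(Y)$ for more general $Y\subset X$.

I quote the literature from memory, and the novelty claims below are to the best of my knowledge.

### 1.3 New results

An **$e$-bundle** is a vector bundle $E$ admitting a $\mathbb C$-linear sheaf map $L:E\to E$ with $L(fs)=e(f)s+fL(s)$. No group action on $E$ is required. Examples are bundles equivariant only for the unipotent radical of $\mathfrak B$, and all bundles with $H^1(\mathcal End\,E)=0$.

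Let $\underline\Omega_X^p$ be the Du Bois complexes. Call $X$ **mild at $x$** if it has Du Bois singularities at $x$ and
$$\mathcal H^q(\underline\Omega^p_X)_x=0\qquad\text{for all }q\ge p\ge1 .$$
Smooth points and quotient, normal toric and normal crossing singularities are mild. Indeed they are Du Bois, and there each $\underline\Omega^p_X$ is a sheaf in degree $0$ [DB, GNPP, PS].

In §6 we assemble the $\underline\Omega_X^p[p]$, using contraction with $e$, into a complex $\underline K_X$. Our local condition is:

> **(L)** At every zero $x$ of $e$, we have $\mathcal H^k(\underline K_X)_x=0$ for $k>0$, and $\mathcal O_{X,x}\to\mathcal H^0(\underline K_X)_x$ is onto.

**Theorem A.** *For every regular $G$-variety $X$ there are homomorphisms of graded algebras, natural in $X$,*
$$\kappa^G_X:\mathbb C[\mathcal Z_X]\to H_G^*(X),\qquad \kappa_X:\mathcal O(X^e)\to H^*(X),$$
*with the following properties.*

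1. *$\kappa_X^G$ is injective and $R$-linear. For a $G$-equivariant bundle $E$, it sends the function $\operatorname{tr}(\xi^k|E_x)$ to $k!\,\mathrm{ch}^G_k(E)$.*
2. *The image of $\kappa_X$ contains the Chern classes of all $e$-bundles.*
3. *The following are equivalent: $\kappa^G_X$ is an isomorphism; $\kappa_X$ is onto; $X$ satisfies* (L).
4. *If $X$ is mild at the zeros of $e$, then* (L) *holds. In particular $H^*_G(X)\cong\mathbb C[\mathcal Z_X]$.*

**Theorem B.** *Let $X$ be any regular $G$-variety and $Y\subset X$ a nonempty closed invariant subvariety.*

1. *Every Chern class of an $e$-bundle on $Y$ extends to a class in $H^*(X)$. Every equivariant Chern class on $Y$ extends to a class in $H_G^*(X)$.*
2. *$Y$ is principal in each of the following cases:*
   * *$Y$ satisfies* (L), *for example if it is mild at the zeros of $e$;*
   * *$H^*(Y)$ is generated by Chern classes of $e$-bundles;*
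   * *$Y$ is seminormal and $H^*(Y)$ is generated by Chern classes of line bundles.*
3. *Suppose $X$ satisfies* (L). *Then the images of $H^*(X)$ and $H^*_G(X)$ under restriction are $\operatorname{im}\kappa_Y$ and $\operatorname{im}\kappa^G_Y$. Moreover, $Y$ is principal if and only if it satisfies* (L).
4. *Suppose $X$ is smooth and projective with one zero. Then the image of $H^*(X)\to H^*(Y)$ is exactly the algebra generated by Chern classes of $e$-bundles. It is already generated by those of $\mathfrak B$-equivariant bundles. No hypothesis on $H^{\rm odd}(Y)$ is needed.*

Part B4 contains the main theorem of [CK]. The advances over §1.2 are these:

* No smooth ambient variety is needed.
* Equivariance of bundles is weakened to the lifting of one vector field.
* Principality is decided by stalks at the zeros of $e$, and it follows from the singularity type alone when that type is mild.

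I claim no novelty for the equivariant image statement when $X$ is smooth and projective; compare [R].

Section 8 shows that Theorem A covers varieties that embed in no smooth projective regular variety. It also gives a normal irreducible non-principal subvariety of $(\mathbb P^1)^5$. Carrell and Kaveh remark that they knew no irreducible example.

**Borrowed ideas.** The Koszul complex and the cocycle in Lemma 2 come from [CL], and [ACL] is a precursor on singular spaces. Grading by $\lambda$ comes from [AC]. Proposition 4 is a form of the Cartan model for Hodge cohomology, in the spirit of [CKP] and [T]. The new step is to apply these tools on resolutions, which need not be regular, and then descend by mixed Hodge theory.

## 2. Standard facts

**(F1) Covers.** Every complete variety with an action of a connected linear algebraic group is the image of a smooth projective variety under an equivariant morphism. This follows from the equivariant Chow lemma [S] and equivariant resolution. Call such a morphism a *cover*.

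Applying this to successive coskeleta [D, III, 6.2.5] extends any cover $X_0\to X$ to an equivariant proper hypercover $\epsilon:X_\bullet\to X$ with all $X_n$ smooth and projective. All hypercovers below are of this kind.

**(F2) Smooth projective $G$-varieties.** For such a variety $M$, the group $H^m_G(M)$ is pure of weight $m$. The map $H_G^*(M)\to H^*(M)$ is onto, and homogeneous lifts of a basis form an $R$-basis. For a maximal torus $T$, the map $H^*_G(M)\to H_T^*(M^T)$ is injective.

**(F3) Descent** [D, III, §§8–9]. For complete $X$, the spectral sequence $H^b_G(X_a)\Rightarrow H_G^{a+b}(X)$ is one of mixed Hodge structures. By purity it degenerates at $E_2$, so
$$\operatorname{gr}^W_bH^{a+b}_G(X)=H^a\big(H^b_G(X_0)\to H^b_G(X_1)\to\cdots\big).\tag{1}$$
In particular $H^m_G(X)$ has weights at most $m$.

Deligne's splitting $\bigoplus I^{p,q}$ of a mixed Hodge structure is functorial and compatible with tensor products [PS]. Hence
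$$P_G(X):=\bigoplus_p I^{p,p}H_G^{2p}(X)$$
is a functorial $R$-subalgebra of $H_G^*(X)$. It contains the equivariant Chern classes, which are rational of type $(p,p)$. By (1),
$$P_G(X)\xrightarrow{\ \sim\ }\operatorname{Eq}\big(P_G(X_0)\rightrightarrows P_G(X_1)\big).\tag{2}$$
In particular, pullback to any cover is injective on $P_G(X)$.

The same statements hold in ordinary cohomology. There we write $P(X)$, which contains the Chern classes of all algebraic vector bundles.

**(F4) Du Bois complexes** [DB, GNPP, HJ]. We have $\underline\Omega_X^p=R\epsilon_*\Omega^p_{X_\bullet}$, and this vanishes for $p>\dim X$. For complete $X$ there are natural isomorphisms
$$H^q(X_\bullet,\Omega^p)=\operatorname{gr}_F^pH^{p+q}(X).$$
By definition, $X$ is Du Bois where $\mathcal O_X\to\underline\Omega^0_X$ is a quasi-isomorphism. If $X$ is seminormal, then $\mathcal H^0(\underline\Omega_X^0)=\mathcal O_X$.

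**(F5) Atiyah classes.** Let $N$ be smooth and quasi-projective. Restricting logarithmic forms from a good compactification $\overline N$ gives natural multiplicative maps
$$\eta:\operatorname{gr}^p_FH^{p+q}(N)\to H^q(N,\Omega^p).$$
They are isomorphisms for projective $N$, and we then treat them as identifications.

The Atiyah class $\operatorname{at}(E)$ is represented by the differences $\nabla_j-\nabla_i$ of local connections. Rescale $\eta$, and likewise the identification in (F4), by the $p$-th power of a suitable universal constant. Then
$$\eta(k!\,\mathrm{ch}_kE)=\operatorname{tr}(\operatorname{at}(E)^k).$$
For projective $N$ this is Atiyah's theorem [A]. The general case follows because both sides are additive and $K_0(\overline N)\to K_0(N)$ is onto.

## 3. The Koszul complex

We treat two cases together: either $\Sigma=S$ and $X$ is any $G$-variety, or $\Sigma=\{e\}$ and $X$ is any $\mathfrak B$-variety.

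Let $\mathbf v(\xi,x)=\xi_X(x)$ be the tautological vector field on $\Sigma\times X$. Let $K=K_X$ be the complex with the Kähler forms $\Omega^p_{\Sigma\times X/\Sigma}$ in degree $-p$, whose differential $\iota$ is contraction with $\mathbf v$. It is a bounded complex of coherent sheaves and a graded-commutative dg algebra. Put
$$A_\Sigma(X)=\mathbb H^0(\Sigma\times X,K).$$
This algebra is contravariant for equivariant morphisms.

The forms of degree at most $p$ make up a subcomplex $K_{\le p}$, and this filtration is multiplicative. Projection to $p$-forms gives the *leading term*
$$\ell:\mathbb H^k(K_{\le p})\to H^{p+k}(X,\Omega_X^p)\otimes\mathbb C[\Sigma].$$

For a $p$-form $\omega$ depending on $\xi\in\Sigma$, set
$$(\Phi_t\omega)(\xi)=t^{2p}\,g^*\big(\omega(t*\xi)\big),\qquad g=\lambda(t)^{-1}.$$
Since $\iota_\xi g^*=t^{-2}g^*\iota_{t*\xi}$, the operators $\Phi_t$ commute with $\iota$. They also preserve products. A class has *$\Phi$-degree $d$* if every $\Phi_t$ multiplies it by $t^d$.

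**Lemma 1.** *Let $X$ be regular. Then $\mathcal Z_X\to S$ is finite and $\lambda$ has finitely many fixed points. There are natural graded isomorphisms*
$$A_S(X)=\mathcal O(\mathcal Z_X),\qquad A_e(X)=\mathcal O(X^e).$$

*Proof.* The Chern–Weil isomorphism shows that $*$ grades $R$ positively, so it contracts $S$ to $e$. The locus in $S$ over which the proper map $\mathcal Z_X\to S$ has infinite fibres is closed and $*$-stable. It misses $e$, so it is empty. Hence the map is finite.

Apply this to $(\mathfrak B,e+\mathbb Ch)$. Since $e+h$ is conjugate to $h$, the fixed set of $\lambda$ is finite.

Finally, the cohomology sheaves of $K$ are coherent modules over $\mathcal H^0(K)$, the structure sheaf of the zero scheme. That scheme is affine, so these sheaves have no higher cohomology. Thus $\mathbb H^0(K)=\Gamma(\mathcal H^0(K))$. ∎

Let $E$ be a bundle on $X$, and let $L$ be a lift of $\mathbf v$ to its pullback on $\Sigma\times X$. For an equivariant bundle we take the Lie derivative. At a zero $(\xi,x)$ it acts on $E_x$ as $-\xi$.

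**Lemma 2.** *There are classes $s_k(E,L)\in\mathbb H^0(K_{\le k})$, compatible with equivariant pullback, with leading term $\operatorname{tr}(\operatorname{at}(E)^k)\otimes1$. For equivariant $E$, the value of $s_k$ at a zero $(\xi,x)$ is $\operatorname{tr}(\xi^k|E_x)$.*

*Proof.* Choose connections $\nabla_i$ on an open cover of $X$, and put
$$m_i=\iota\nabla_i-L,\qquad a_{ij}=\nabla_j-\nabla_i .$$
Both are $\mathcal O$-linear, and $m_j-m_i=\iota a_{ij}$. So $(m_i,a_{ij})$ is a Čech cocycle of total degree $0$ in $K_{\le1}\otimes\mathcal End\,E$.

Changing $\nabla_i$ by $b_i$ changes this cocycle by the total coboundary of $(b_i)$. Its class $a$ is therefore well defined and compatible with pullback. Put $s_k=\operatorname{tr}(a^k)$.

The $k$-form component of $s_k$ represents $\operatorname{tr}(\operatorname{at}(E)^k)$. Its $0$-form component is $\operatorname{tr}(m_i^k)$, and $m_i=-L$ at a zero. ∎

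## 4. Smooth projective varieties with arbitrary zero sets

No regularity is assumed in this section.

**Lemma 3.** *Let $\Sigma=\{e\}$. Let $M$ be a smooth projective $\mathfrak B$-variety, or a hypercover of a complete $\mathfrak B$-variety. Then the sequences*
$$0\to\mathbb H^k(K_{\le p-1})\to\mathbb H^k(K_{\le p})\xrightarrow{\ \ell\ }H^{p+k}(M,\Omega^p)\to0$$
*are exact. The middle term is the direct sum of its parts of $\Phi$-degrees $0,2,\dots,2p$. The map $\ell$ is an isomorphism on the part of degree $2p$ and kills the others.*

*Proof.* Each $\lambda(t)$ acts trivially on singular cohomology. By (F4) it acts trivially on $H^q(M,\Omega^p)$, which therefore has $\Phi$-degree $2p$.

By induction on $p$, the connecting map $H^{p+k}(M,\Omega^p)\to\mathbb H^{k+1}(K_{\le p-1})$ goes from degree $2p$ to smaller degrees. Hence it vanishes. The resulting short exact sequence is split by the eigenspaces of the commuting operators $\Phi_t$. ∎

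For smooth projective $M$, inverting $\ell$ in each degree gives a natural graded isomorphism
$$\gamma_M:P(M)=\bigoplus_pH^{p,p}(M)\xrightarrow{\ \sim\ }A_e(M).$$
It is multiplicative because leading terms multiply.

**Proposition 4.** *For smooth projective $G$-varieties $M$ there is a natural isomorphism of graded $R$-algebras $\gamma^G_M:P_G(M)\to A_S(M)$ such that:*

* (a) *$\gamma^G_M(\alpha)|_{\xi=e}=\gamma_M(\bar\alpha)$, where $\bar\alpha$ is the image of $\alpha$ in $H^*(M)$;*
* (b) *$\gamma_M^G(k!\,\mathrm{ch}^G_kE)=s_k(E,L)$ for every equivariant bundle $E$.*

*Proof.* **Construction.** Let $\alpha\in H_G^{p,q}(M)$, where for now $p$ and $q$ may differ. As in [EG], choose a representation $V$ and an invariant open subset $V^\circ$, with complement of codimension $c\gg p+q$, such that
$$\rho:M\times V^\circ\to M_G:=(M\times V^\circ)/G$$
is a principal bundle over a smooth quasi-projective variety. Then $H_G^{p+q}(M)=H^{p+q}(M_G)$, so we obtain $\eta(\alpha)\in H^q(M_G,\Omega^p)$.

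Forms pulled back by $\rho$ are invariant and killed by $\iota$. Thus $\rho^*\eta(\alpha)$ defines a class of $\Phi$-degree $2p$ in
$$\mathbb H^{q-p}(S\times M\times V^\circ,K_{\le p}).$$

On the smooth variety $S\times M\times V$, the complex $K_{\le p}$ consists of locally free sheaves in degrees at least $-p$. Its hypercohomology with supports in a closed set of codimension $c$ therefore vanishes in degrees below $c-p$. Since $c\ge q+2$, our class extends uniquely to $S\times M\times V$. Restrict the extension to $S\times M\times\{0\}$, and call the result
$$\widetilde\gamma(\alpha)\in\mathbb H^{q-p}(S\times M,K_{\le p}).$$

This class is unchanged if we shrink $V^\circ$ while keeping $c$ large. It is also unchanged if we replace $(V,V^\circ)$ by $(V\oplus V',V^\circ\times V')$. Comparing two choices with their product shows that it is independent of the choice.

Every step is natural in $M$ and respects products and $\Phi_t$. Taking $p=q$ defines a natural graded ring homomorphism $\gamma_M^G$.

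**Leading term.** The extended class has leading term $\beta\otimes1$, where $\beta\in H^q(M\times V,\Omega^p)$ is the unique extension of $\rho^*\eta(\alpha)$. By the Künneth formula, $v\mapsto\beta|_{M\times\{v\}}$ is a polynomial map $V\to H^q(M,\Omega^p)$. It equals $\bar\alpha$ on $V^\circ$, hence also at $0$. Thus
$$\ell(\widetilde\gamma(\alpha))=\bar\alpha\otimes1.\tag{3}$$
Together with Lemma 3, this proves (a).

**Chern characters.** On $M\times V^\circ$, the pullback of $E$ is $\rho^*E_G$ for a bundle $E_G$ on $M_G$. Compute $s_k$ there using connections pulled back from $M_G$. Both $L$ and $\iota\nabla_i$ kill pulled-back sections, so $m_i=0$. Hence $s_k=\rho^*\eta(k!\,\mathrm{ch}_kE_G)$ by (F5).

The unique extension of this class to $M\times V$ is the class $s_k$ of the pullback of $E$. Restricting to $M\times\{0\}$ proves (b).

For $M$ a point, (b) says that $\gamma^G_M$ is the Chern–Weil map. By naturality, $\gamma_M^G$ is $R$-linear for every $M$.

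**Bijectivity.** By (3) and (F2), the $R$-linear maps
$$\ell:\mathbb H^{q-p}(K_{\le p})\to H^q(M,\Omega^p)\otimes R$$
are onto for all $p,q$. So all connecting maps of the filtration vanish, and $A_S(M)$ is filtered with quotients $H^p(M,\Omega^p)\otimes R$.

Choose homogeneous $\alpha_i\in P_G(M)$ lifting a basis of $P(M)$. They form an $R$-basis of $P_G(M)$ by (F2). Their images form an $R$-basis of $A_S(M)$ by (3). ∎

## 5. Construction of the maps, and proof of A1 and A2

Let $X$ be regular. Choose a hypercover, with augmentation $\pi:X_0\to X$. Let $f\in\mathcal O(\mathcal Z_X)=A_S(X)$.

The two pullbacks of $\pi^*f\in A_S(X_0)$ to $X_1$ agree. By Proposition 4 and (2), there is a unique $\widetilde\kappa_X(f)\in P_G(X)$ with
$$\gamma^G_{X_0}\big(\pi^*\widetilde\kappa_X(f)\big)=\pi^*f.\tag{4}$$
This defines a homomorphism of graded $R$-algebras $\widetilde\kappa_X:\mathcal O(\mathcal Z_X)\to P_G(X)$.

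Identity (4) also holds with $\pi$ replaced by any equivariant map $M\to X$ from a smooth projective variety. To see this, take a cover $M'$ of $(M\times_XX_0)_{\rm red}$. The identity holds on $M'$ by pullback from $X_0$, and $P_G(M)\to P_G(M')$ is injective. It follows that $\widetilde\kappa_X$ is independent of the hypercover and natural in $X$.

The same construction, with $\gamma$ in place of $\gamma^G$, defines $\kappa_X:\mathcal O(X^e)\to P(X)$. It uses only the $\mathfrak B$-action. By Proposition 4(a),
$$\overline{\widetilde\kappa_X(f)}=\kappa_X(f|_{X^e}).\tag{5}$$

**Proof of A1.** We show that the kernel of $\widetilde\kappa_X$ is the nilradical.

Choose a maximal torus $T$ containing the image of $\lambda$. By (2) and (F2), the map $P_G(X)\to H_T^*(X_0^T)$ is injective. It factors through $H_T^*(X^T)$, which is a product of polynomial rings because $X^T$ is finite by Lemma 1. So $P_G(X)$ is reduced, and $\widetilde\kappa_X$ kills nilpotents.

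Conversely, suppose $\widetilde\kappa_X(f)=0$. By (4), $f$ pulls back to zero on $\mathcal Z_{X_0}$. It suffices to show that $\mathcal Z_{X_0}\to\mathcal Z_X$ is onto. If $\xi$ vanishes at $x$, then the Zariski closure of $\exp(\mathbb C\xi)$ is a connected commutative group fixing $x$. By Borel's fixed point theorem it fixes a point of $\pi^{-1}(x)$, as required.

Hence $\widetilde\kappa_X$ induces an injection $\kappa_X^G$ on $\mathbb C[\mathcal Z_X]$.

For equivariant $E$, the classes $\widetilde\kappa_X(s_k(E,L))$ and $k!\,\mathrm{ch}_k^GE$ both lie in $P_G(X)$. They agree on $X_0$ by Proposition 4(b), so they are equal. Lemma 2 identifies $s_k$ with the stated function. ∎

**Proof of A2.** Let $(E,L)$ be an $e$-bundle. The image of $s_k(E,L)$ in $A_e(X)=\mathcal O(X^e)$ need not be homogeneous. Let $f$ be its component of degree $2k$.

Then $\pi^*f$ is the degree $2k$ component of $s_k(\pi^*E,\pi^*L)$. By Lemmas 2 and 3 and (F5), this component is $\gamma_{X_0}(k!\,\mathrm{ch}_k\pi^*E)$. Since $\pi^*$ is injective on $P(X)$, we get $\kappa_X(f)=k!\,\mathrm{ch}_kE$. The Chern classes are polynomials in the $\mathrm{ch}_k$. ∎

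## 6. The local criterion: proof of A3 and A4

Take $\Sigma=\{e\}$. Fix a hypercover $\epsilon:X_\bullet\to X$ and an integer $N$ at least as large as every embedding dimension of $X$. Define
$$\underline K_X=R\epsilon_*\big(K_{X_\bullet,\le N}\big).$$
This complex is an iterated extension of the $\underline\Omega_X^p[p]$ for $0\le p\le N$. Pullback of forms gives maps $\mathcal O_X\to K_X\to\underline K_X$. The arguments below apply to any choice of $\epsilon$ and $N$, so A3 also shows that (L) is independent of these choices.

**Proposition 5.** *For regular $X$, the cohomology sheaves of $\underline K_X$ are supported on $X^e$, and*
$$\bigoplus_{x\in X^e}\mathcal H^k(\underline K_X)_x=\mathbb H^k(X,\underline K_X)\cong\bigoplus_p\operatorname{gr}_F^pH^{2p+k}(X).\tag{6}$$

*Proof.* Since $\underline\Omega_X^{N+1}=0$, the inclusion $j:K_{X_\bullet,\le N}\to K_{X_\bullet,\le N+1}$ becomes an isomorphism after applying $R\epsilon_*$.

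Near a point outside $X^e$, choose a $1$-form $\omega$ on $X$ with $\iota\omega=1$. The identity
$$\iota(\omega\wedge\alpha)+\omega\wedge\iota\alpha=\alpha$$
shows that wedging with the pullbacks of $\omega$ is a null-homotopy of $j$. So near that point $R\epsilon_*j$ is both zero and an isomorphism, and $\underline K_X$ is acyclic there.

As $X^e$ is finite, the equality in (6) follows. The isomorphism follows from Lemma 3 and (F4). ∎

By (6), the map $K_X\to\underline K_X$ induces a graded map
$$\mu:\mathcal O(X^e)\to\bigoplus_p\operatorname{gr}_F^pH^{2p}(X).$$
The surjectivity requirement in (L) says exactly that $\mu$ is onto. If $H^*(X)=P(X)$, then $\mu=\kappa_X$, because both maps have the same pullback to $X_0$.

**(L) holds if and only if $\kappa_X$ is onto.** Assume (L). By (6), $\operatorname{gr}_F^aH^m(X)=0$ whenever $m>2a$.

Suppose the Hodge type $(a,b)$ occurs in $H^m(X)$. Then so does $(b,a)$, which gives $m\le2a$ and $m\le2b$. Also $a+b\le m$, since $X$ is complete. Hence $a=b=m/2$. Thus $H^*(X)=P(X)$, and $\kappa_X=\mu$ is onto.

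Conversely, if $\kappa_X$ is onto, then $H^*(X)=P(X)$. So (6) vanishes for $k\ne0$, and $\mu=\kappa_X$ is onto. This gives (L).

**$\kappa_X$ is onto if and only if $\kappa^G_X$ is onto.** Suppose $\kappa_X$ is onto. The map $\mathcal O(\mathcal Z_X)\to\mathcal O(X^e)$ is onto because $\mathcal Z_X$ is affine. By (5), the image of $\kappa_X^G$ contains homogeneous lifts of a basis of $H^*(X)$. These generate $H_G^*(X)$ over $R$ by Leray–Hirsch.

Now suppose $\kappa^G_X$ is onto. Then each $H^m_G(X)$ is pure of weight $m$. By (1), the complex
$$0\to H_G^*(X)\to H^*_G(X_0)\to H^*_G(X_1)\to\cdots$$
is exact. The modules $H_G^*(X_n)$ are free over the polynomial ring $R$. Each kernel in the complex is therefore a syzygy of arbitrarily high order, and so is projective.

The complex thus splits, and it stays exact after applying $-\otimes_R\mathbb C$. By (F2) and the non-equivariant form of (1), we obtain $H^*(X)=H_G^*(X)\otimes_R\mathbb C$. Now (5) shows that $\kappa_X$ is onto. Together with A1, this proves A3. ∎

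**Proof of A4.** The cone of $\underline\Omega_X^0\to\underline K_X$ is an iterated extension of the $\underline\Omega_X^p[p]$ with $p\ge1$. At a mild point $x$, these have no cohomology in degrees $k\ge0$. Hence
$$\mathcal H^k(\underline\Omega^0_X)_x\to\mathcal H^k(\underline K_X)_x$$
is onto for all $k\ge0$. Since $x$ is a Du Bois point, the source is $\mathcal O_{X,x}$ for $k=0$ and is zero for $k>0$. This is (L). ∎

## 7. Proof of Theorem B

Let $i:Y\to X$ be the inclusion. The schemes $Y^e$ and $\mathcal Z_Y$ are closed in the affine schemes $X^e$ and $\mathcal Z_X$, so functions on them extend. By naturality,
$$i^*(\operatorname{im}\kappa_X)=\operatorname{im}\kappa_Y,\qquad i^*(\operatorname{im}\kappa^G_X)=\operatorname{im}\kappa^G_Y.\tag{7}$$

**B1** follows from (7), A1 and A2.

**B2.** In the first two cases $\kappa_Y$ is onto, by A3–A4 and A2 respectively. So $Y$ is principal by (7).

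For the third case, we show that every line bundle $E$ on a seminormal $Y$ is an $e$-bundle. The local lifts $\iota\nabla_i$ of $e$ differ by the cocycle $\iota a_{ij}$. So the obstruction to a global lift is $\iota\operatorname{at}(E)\in H^1(Y,\mathcal O_Y)$.

By seminormality and the Leray spectral sequence, $H^1(Y,\mathcal O_Y)$ injects into $H^1(Y_\bullet,\mathcal O)$. There the obstruction lies in the image of
$$\iota:H^1(Y_\bullet,\Omega^1)\to H^1(Y_\bullet,\mathcal O).$$
Up to sign, this is one of the connecting maps shown to vanish in Lemma 3.

**B3.** If $X$ satisfies (L), then $\kappa_X$ and $\kappa_X^G$ are onto, so (7) computes both images. Thus $Y$ is principal exactly when $\kappa_Y$ is onto. By A3 this is equivalent to (L) for $Y$.

**B4.** Here $H^*(X)$ is generated by Chern classes of $\mathfrak B$-equivariant bundles ([C, Prop. 3], quoted in [CK, §6]). So $\operatorname{im}i^*$ lies in the algebra generated by Chern classes of $\mathfrak B$-equivariant bundles on $Y$. That algebra lies in the one generated by Chern classes of $e$-bundles, which lies in $\operatorname{im}i^*$ by B1. ∎

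## 8. Examples

Let $\mathfrak B$ act on $\mathbb P^1$ by $[z:w]\mapsto[tz+uw:t^{-1}w]$. The only zero of $e$ is $o=[1:0]$.

### 8.1 A non-principal irreducible subvariety with rational singularities

For $1\le i,j\le5$, let $a_{ij}=\left(\frac{i-j}{5}\right)$ be the Legendre symbol. This matrix is symmetric, with zero diagonal and zero row sums. Its eigenvalues are $0$, once, and the Gauss sums $\pm\sqrt5$. So it has rank $4$.

Define $Y\subset(\mathbb P^1)^5$ by
$$F=\sum_{i<j}a_{ij}z_iz_j\prod_{k\ne i,j}w_k=0.$$
In the chart where all $w_k=1$, this is a quadratic cone of rank $4$, invariant under translation along $(1,\dots,1)$. No $w_k$ divides $F$. Hence $F$ is irreducible and $Y$ is $\mathfrak B$-invariant.

*$Y$ is normal.* For each $i$, write $F=A_iz_i+B_iw_i$ with $A_i,B_i$ coprime. Away from $\{A_i=B_i=0\}$, the variety $Y$ is a graph, hence smooth. That set has dimension at most $3$ and is a union of lines in the $i$-th direction. A three-dimensional component of the singular locus would therefore be a union of lines in each of the five directions, which is impossible. Serre's criterion now applies.

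In fact $Y$ has rational singularities. By [BMW], this holds for any hypersurface defined by an irreducible polynomial of degree at most one in each variable.

*$Y$ is not principal.* Stratify $Y$ by the number of coordinates equal to $o$. With $q$ the class of $\mathbb A^1$, the Hodge–Deligne polynomials are:

| Coordinates equal to $o$ | Stratum | Polynomial |
|---|---|---|
| 0 | $\{xy=zw\}\times\mathbb A^1$ | $q^4+q^3-q^2$ |
| 1 | five copies of $\mathbb A^3$ | $5q^3$ |
| 2 | empty | $0$ |
| at least 3 | the whole ambient stratum | $10q^2+5q+1$ |

The total is $q^4+6q^3+9q^2+5q+1$. If $Y$ were principal, its cohomology would be pure, and so $b_4(Y)=9$.

But $Y$ contains the ten surfaces on which three given coordinates equal $o$. Their classes form a basis of $H_4((\mathbb P^1)^5)$, so $b_4(Y)\ge10$. This is a contradiction.

Thus "mild" cannot be replaced by "Du Bois", or even by "rational singularities".

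### 8.2 The Du Bois condition is also needed

The surface of binary cubics with a repeated root is the bijective image of
$$\nu:\mathbb P^1\times\mathbb P^1\to\mathbb P^3,\qquad(l,m)\mapsto l^2m.$$
Its complexes $\underline\Omega^p=\nu_*\Omega^p$ have no higher cohomology sheaves. It has $b_2=2$, so it is not principal. I recall discriminants being discussed in [R], and claim no novelty for this example.

### 8.3 A mild variety with no smooth projective regular ambient variety

Let $X$ be the double cover of $\mathbb P^1\times\mathbb P^1$ given by
$$y^2=w_1w_2(z_1w_2-z_2w_1),$$
where $y$ has bidegree $(1,1)$. Let $\mathfrak B$ act by $y\mapsto t^{-1}y$. Then $X$ is regular. Its only singularity is a $D_4$ quotient singularity over $(o,o)$, so A4 applies. The element $-1\in\mathfrak B$ acts as the covering involution.

On the other hand, $-1$ acts trivially on every connected smooth projective regular variety $M$. This is known from [AC], and here is a proof. By Lemmas 1 and 3, $\mathcal O(M^e)$ has only even degrees. At a zero $x$, the cotangent space of $M^e$ is the cokernel of $e$ acting on $T_x^*M$. This operator is nilpotent and preserves the parity of $\lambda$-weights. If $T_x^*M$ had an odd weight, then so would the cokernel. Hence $-1$ acts trivially on $T_xM$, and therefore on $M$.

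So $X$ embeds equivariantly in no such $M$, and the results of §1.2 do not apply to it.

### 8.4 The image of $\kappa^G$ can exceed the Chern subalgebra

Fix $\alpha\in\mathbb C\setminus\mathbb Q$. Glue two copies of $\mathbb P^1$ along the first-order neighbourhoods of $o$, so that the chart $z=1$ of the resulting curve $C$ has ring
$$\{(f,g)\in\mathbb C[w_1]\times\mathbb C[w_2]: f(0)=g(0),\ f'(0)=\alpha g'(0)\}.$$
The gluing is $\mathfrak B$-equivariant, and $C$ is regular.

Over $S=\{e+vh\}$, the reduced zero scheme consists of three lines: $S\times\{o\}$, and the line $w_i=-2v$ in each copy. The functions of degree $2$ are spanned by $v$ and $(\alpha w_1,w_2)$. On the three lines these restrict to $v(1,1,1)$ and $-2v(0,\alpha,1)$.

By A1, an equivariant first Chern class is $v$ times an integer triple in this span. Since $\alpha$ is irrational, the triple is constant. So in degree $2$ the inclusions
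$$\text{Chern subalgebra}\ \subset\ \operatorname{im}\kappa^{\mathfrak B}_C\ \subset\ H^*_{\mathfrak B}(C)$$
have dimensions $1<2<3$. The embedding in Theorem A therefore cannot be obtained from equivariant Chern classes alone. Taking $Y=X=C$ also shows that the hypothesis on $X$ in B3 cannot be dropped.
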